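\documentclass[a4paper,11pt,reqno,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[height=22.5cm,width=15.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[The automorphism supergroup: a direct construction]{A direct construction
of the automorphism supergroup of a compact complex supermanifold}
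\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergner and Kalus showed that the automorphisms of a compact complex
supermanifold $\cM$ form a complex Lie group, and that this group underlies a
complex Lie supergroup which is universal among those acting on $\cM$.
We give a short proof of both statements by writing down a chart: near the
identity, finitely many values of the coefficient functions of an automorphism
serve as coordinates. The main tools are Montel's theorem, local flows and the
inverse function theorem. Neither the solution of Hilbert's fifth problem nor
Harish-Chandra pairs are needed, and the classical theorem of Bochner and
Montgomery is obtained as a special case.
\end{abstract}

\maketitle
\begin{center}
{\bf Keywords:} complex supermanifold; Lie supergroup; family of automorphisms\\
\vskip0.2cm
{\bf MSC2020:} 32M05, 32C11, 58A50
\end{center}

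\section{Introduction}

By a theorem of Bochner and Montgomery, the biholomorphic self-maps of a compact
complex manifold form a complex Lie group (see \cite{BM}). Bergner and Kalus
extended this to supermanifolds in \cite{BK}. The purpose of this article is to
give an elementary proof of their result.

For a compact complex supermanifold $\cM$, write $\Aut_{\bar0}(\cM)$ for its group
of automorphisms, with the compact-open topology of \cite{BK}, and
$\Vect(\cM)=\Vect_{\bar0}(\cM)\oplus\Vect_{\bar1}(\cM)$ for its Lie superalgebra
of holomorphic vector fields. The result reads as follows
(see Theorem~\ref{thm:main}):

\begin{thm*}[Bergner--Kalus]
The topological group $\Aut_{\bar0}(\cM)$ is a complex Lie group with Lie algebra
$\Vect_{\bar0}(\cM)$, and it acts holomorphically on $\cM$. It underlies a
finite-dimensional complex Lie supergroup $\Aut(\cM)$ with Lie superalgebra
$\Vect(\cM)$, and its action extends to a holomorphic action $\Psi$ of $\Aut(\cM)$.
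Every holomorphic action of a complex Lie supergroup $\mathcal H$ on $\cM$ equals
$\Psi\circ(\sigma\times\id_\cM)$ for exactly one morphism of Lie supergroups
$\sigma:\mathcal H\to\Aut(\cM)$.
\end{thm*}

The proof in \cite{BK} first shows that $\Aut_{\bar0}(\cM)$ is a locally compact
group without small subgroups, so that Yamabe's theorem (see \cite{Yamabe})
applies. It then establishes that continuous one-parameter subgroups act
analytically, and bounds $\dim\Vect(\cM)$ by means of coherent sheaves. Finally,
the supergroup comes from the equivalence with Harish-Chandra pairs
(see \cite{Vishnyakova}), and its action from a globalization theorem
(see \cite{Bergner}). We use none of these steps, nor the theorem of Bochner and
Montgomery.

Our model is the fact that the images of three points are coordinates on the
M\"obius group. After some preparations in Sections~\S2 and~\S3, the argument has
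three parts.

In Section~\S4, Montel's theorem shows that $\Vect(\cM)$ has finite dimension, and
that normalized differences of automorphisms tending to the identity accumulate
at a non-zero vector field.

In Section~\S5, we choose finitely many values of coefficient functions which are
linear coordinates on $\Vect(\cM)$. The same values then determine an automorphism
near the identity, and even a family of such automorphisms with even and odd
parameters. A product of flows shows that the values can be prescribed freely.
Hence they form a chart.

In Section~\S6, the translates of this chart are glued to a supermanifold which
classifies all families of automorphisms. The group structure, the action and the
universal property follow formally.

Several ingredients are classical. Obtaining vector fields as limits of rescaled
automorphisms is an idea from H.~Cartan's work on bounded domains
(see \cite{Cartan} and \cite[Chapter~9]{Narasimhan}); for automorphism groups of
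complex spaces see \cite{Kaup}. Our finiteness argument is the elementary
degree-zero case of that in \cite{CartanSerre}, and comparing two families at the
lowest order where they differ is standard in deformation theory.
Describing automorphism groups through families is familiar from \cite{Douady}.
It is used for smooth supermanifolds in \cite{SachseWockel} and for geometric
structures of finite type in \cite{Ostermayr}. To our recollection, the later
journal version of \cite{BK} also deduces such a description from its
construction. We claim novelty only for the proof.

\section{Preliminaries and Notation}

Supermanifolds are understood as ringed spaces. They are complex, Hausdorff and
second-countable, and all morphisms are holomorphic. The manifold underlying
$\cS$ is written $S$, and a morphism $\varphi$ has underlying map $\tilde\varphi$
and pullback $\varphi^*$. We take for granted the local calculus on supermanifolds
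(cf.\ \cite{Leites}, \cite{Manin}). In particular, a morphism into a superdomain
is given by the pullbacks of the coordinates, and a morphism whose differential
at a point is invertible is an isomorphism near that point.
From now on $\cM$ is compact of dimension $(m|n)$, and $G=\Aut_{\bar0}(\cM)$.

Let $x=(x^1,\ldots,x^{m+n})=(z,\xi)$ be coordinates on an open set
$U\subseteq M$, and let $\Lambda=\bigwedge\CC^n$. We regard a function
$f=\sum_\nu f_\nu(z)\xi^\nu\in\cO_\cM(U)$ as a holomorphic map $U\to\Lambda$.
In the finite-dimensional vector space
$A=\Lambda_{\bar0}^m\times\Lambda_{\bar1}^n$, let $\widehat U$ be the open set of
all $(w+\eta,\theta)$ with $w\in U\subseteq\CC^m$ and $\eta$ nilpotent.
The finite sum
$$\hat f(w+\eta,\theta)=\sum_{\beta,\nu}\frac1{\beta!}\,
\partial^\beta f_\nu(w)\,\eta^\beta\theta^\nu$$
defines an ordinary holomorphic map $\hat f:\widehat U\to\Lambda$, the usual
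Grassmann continuation of $f$. For $g\in G$, the Taylor formula for pullbacks
states that, in any chart inside $\tilde g^{-1}(U)$,
\begin{equation}\label{eq:taylor}
 g^*f=\hat f\circ(g^*x),
\end{equation}
where the tuple $g^*x$ is viewed as a map into $\widehat U$. The same holds for
morphisms depending on even parameters. Taking $g=\id$, we see that a change of
chart acts on the $f_\nu$ by holomorphic differential operators. By the Cauchy
estimates, locally uniform convergence of functions is therefore independent of
the chart.

\begin{defi}
A \emph{family} over a supermanifold $\cS$ is a morphism
$\varphi:\cS\times\cM\to\cM$ for which $(\pr_\cS,\varphi)$ is an automorphism of
$\cS\times\cM$. The families over $\cS$ form a group $F(\cS)$ with product
$\varphi\psi=\varphi\circ(\pr_\cS,\psi)$. A morphism $\sigma:\cS'\to\cS$ induces
the homomorphism
$$F(\cS)\to F(\cS'),\qquad
\varphi\mapsto\varphi_\sigma=\varphi\circ(\sigma\times\id_\cM).$$
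In particular, each point $s\in S$ gives an element $\varphi_s\in G$.
For $P\subseteq G$, let $F_P(\cS)$ be the set of families with $\varphi_s\in P$
for all $s\in S$.
\end{defi}

We need only the following well-known part of the theory of flows
(cf.\ \cite{GW}).

\begin{lemma}\label{lem:flow}
Let $X\in\Vect(\cM)$ be even, respectively odd. There is a family $\gamma$ over a
neighbourhood of $0$ in $\CC^{1|0}$, respectively $\CC^{0|1}$, with coordinate
$t$, such that $\gamma^*f\equiv f+tXf$ modulo $t^2$ for all local functions $f$.
\end{lemma}

\begin{proof}
In the odd case put $\gamma^*f=f+tXf$. This is multiplicative by the Leibniz rule,
and replacing $t$ by $-t$ gives the inverse.

In the even case we solve $\partial_t\circ\gamma^*=\gamma^*\circ X$,
$\gamma_0=\id$. By the chain rule and \eqref{eq:taylor}, this is locally the
ordinary differential equation $\partial_ty=\widehat{Xx}(y)$, $y(0,z)=x(z)$, for
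the $A$-valued map $y=\gamma^*x$. It has unique local solutions, holomorphic in
$(t,z)$. By uniqueness and the compactness of $M$, they define $\gamma$ on all of
$\cM$ for $t$ in a disc, and $\gamma_t\circ\gamma_s=\gamma_{t+s}$ for small $s,t$.
Over a smaller disc, replacing $t$ by $-t$ again gives the inverse.
\end{proof}

\section{The compact-open topology}

This section collects the few properties of the topology of $G$ that we use.
Following \cite{BK}, it is generated by the sets
$$\Delta(K,U,f,\Omega)=\{g\in G\mid \tilde g(K)\subseteq U,\
(g^*f)(K)\subseteq\Omega\},$$
where $K$ is a compact subset of a chart, $U\subseteq M$ is open,
$f\in\cO_\cM(U)$, and $\Omega\subseteq\Lambda\cong\CC^{2^n}$ is a product of open
sets. Thus a net $g_k$ tends to $g$ if and only if, for all such $K,U,f$ with
$\tilde g(K)\subseteq U$, eventually $\tilde g_k(K)\subseteq U$, and
$g_k^*f\to g^*f$ uniformly on $K$.

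\begin{lemma}\label{lem:top}
The space $G$ is Hausdorff and second-countable, and its left translations are
homeomorphisms. For $\varphi\in F(\cS)$, the map $S\to G$, $s\mapsto\varphi_s$,
is continuous.
\end{lemma}

\begin{proof}
A convergent net determines both the underlying map and the pullback of its limit,
so $G$ is Hausdorff. The preimage of $\Delta(K,U,f,\Omega)$ under $g\mapsto hg$ is
$\Delta(K,\tilde h^{-1}(U),h^*f,\Omega)$, so left translations are homeomorphisms.
The last assertion holds because $\tilde\varphi$ and the coefficients of
$\varphi_s^*f$ are jointly continuous in $(s,z)$.

For countability, take a finite atlas $(W_i,x_i)$ and let $K$ run through the
closed rational balls in its charts. The countably many maps
$g\mapsto g^*x_i|_K$ are defined and continuous on the open sets
$\{g\mid\tilde g(K)\subseteq W_i\}$, and take values in the separable Banach spaces
$C(K,A)$. It suffices to see that they generate the topology. Given $g\in G$ and
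$f\in\cO_\cM(U)$, each point of $\tilde g^{-1}(U)$ is interior to some $K$ with
$\tilde g(K)\subseteq U\cap W_i$ for some $i$. If $g_k^*x_i\to g^*x_i$ uniformly on
$K$, then eventually $\tilde g_k(K)\subseteq U\cap W_i$, and $g_k^*f\to g^*f$
uniformly on $K$ by \eqref{eq:taylor}.
\end{proof}

\section{Vector fields as limits}

In this section we prove the compactness statement on which the construction
rests. Fix a finite atlas $(W_i,x_i)$ and an open cover $(V_i)$ of $M$ with
$\overline V_i\subseteq W_i$. Then
$$N=\{g\in G\mid\tilde g(\overline V_i)\subseteq W_i\text{ for all }i\}$$
is an open neighbourhood of the identity. If $D$ is a linear combination of vector
fields and of pullbacks by elements of $N$, then $Dx_i$ is defined near
$\overline V_i$. Using any norm on $\Lambda^{m+n}$, put
$$\|D\|=\max_i\ \sup_{\overline V_i}|Dx_i|.$$
This is a norm on $\Vect(\cM)$, and $\|g^*-h^*\|>0$ for distinct $g,h\in N$.

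\begin{lemma}\label{lem:montel}
Let $D_k$ be a sequence of one of the following two kinds:
\begin{enumerate}[(a)]
\item $D_k\in\Vect(\cM)$ and $\|D_k\|=1$;
\item $D_k=(g_k^*-h_k^*)/\|g_k^*-h_k^*\|$, where $g_k\neq h_k$ lie in $N$ and
$g_k,h_k\to\id$.
\end{enumerate}
Then there is $X\in\Vect(\cM)$ with $\|X\|=1$ such that $\|D_k-X\|\to0$ along a
subsequence.
\end{lemma}

\begin{proof}
Since $|D_kx_i|\leq1$ on $V_i$, Montel's theorem lets us assume that $D_kx_i$
converges locally uniformly on $V_i$ for every $i$. Let $U\subseteq M$ be open
and $f\in\cO_\cM(U)$. On a given compact subset of $U\cap V_i$, and for large $k$,
we have
\begin{align*}
 D_kf&=\sum_a(D_kx_i^a)\,\frac{\partial f}{\partial x_i^a}
 &&\text{in case (a)},\\
 D_kf&=\Bigl(\int_0^1d\hat f\bigl((1-\tau)\,h_k^*x_i+\tau\,g_k^*x_i\bigr)\,
 d\tau\Bigr)(D_kx_i)&&\text{in case (b)}.
\end{align*}
The second formula follows from \eqref{eq:taylor}. Indeed, $g_k^*x_i$ and
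$h_k^*x_i$ tend uniformly to $x_i$, so the segments joining them eventually lie in
the domain of $\hat f$. For the same reason, the integral tends uniformly to
$d\hat f(x_i)$.

In both cases $D_kf$ therefore converges locally uniformly on each $U\cap V_i$.
As the $V_i$ cover $M$, it converges locally uniformly on \emph{all} of $U$.
Call the limit $Xf$. Then $X$ is a linear endomorphism of the sheaf $\cO_\cM$.
It is a vector field, as we see by passing to the limit in the first formula in
case (a), and in
$$D_k(f_1f_2)=D_kf_1\cdot g_k^*f_2+h_k^*f_1\cdot D_kf_2$$
in case (b). Finally, take $U=W_i$ and $f=x_i^a$. The convergence is uniform on
the compact subset $\overline V_i$ of $W_i$. Hence $\|D_k-X\|\to0$ and $\|X\|=1$.
\end{proof}

A normed space with compact unit sphere has finite dimension by Riesz's lemma,
so case (a) gives:

\begin{cor}
The space $\Vect(\cM)$ has finite dimension $(d_0|d_1)$.
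\end{cor}

\section{A chart at the identity}

We now turn linear coordinates on $\Vect(\cM)$ into coordinates for families of
automorphisms.

Choose a coordinate $x_i^a$, a monomial $\xi^\nu$ in the odd coordinates of $W_i$,
and a point $p\in V_i$. For an operator $D$ such that $Dx_i^a$ is defined on
$V_i$, set
$$\lambda(D)=c_\nu|_{z=p},\qquad\text{where }\ Dx_i^a=\sum_\kappa c_\kappa\,\xi^\kappa.$$
We give $\lambda$ the parity of $x_i^a\xi^\nu$; it vanishes on vector fields of the
other parity. These functionals separate the elements of $\Vect(\cM)$. So we can
select among them a basis $\lambda_1,\ldots,\lambda_r$ of the dual space, where
$r=d_0+d_1$. Let $X_1,\ldots,X_r\in\Vect(\cM)$ be the dual basis and let
$t_1,\ldots,t_r$ be the coordinates of $\CC^{d_0|d_1}$, numbered so that
$\lambda_j$, $X_j$ and $t_j$ have the same parity.

The definition of $\lambda_j$ also applies to $D=\varphi^*$ for
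$\varphi\in F_N(\cS)$. In this case $\lambda_j(\varphi^*)$ is a function on $\cS$
with the parity of $t_j$. We obtain a morphism
$$\ell(\varphi):\cS\to\CC^{d_0|d_1},\qquad
\ell(\varphi)^*t_j=\lambda_j(\varphi^*)-\lambda_j(\id^*),$$
which by construction satisfies
\begin{equation}\label{eq:natural}
 \ell(\varphi_\sigma)=\ell(\varphi)\circ\sigma
 \qquad\text{for all }\sigma:\cS'\to\cS.
\end{equation}
When $\cS$ is a point, $\ell$ is a continuous map $N\to\CC^{d_0}$.

\begin{prop}\label{prop:inj}
There is an open neighbourhood $N'\subseteq N$ of the identity such that $\ell$ is
injective on $F_{N'}(\cS)$ for every supermanifold $\cS$.
\end{prop}

\begin{proof}
Suppose that $\ell:N\to\CC^{d_0}$ is injective on no neighbourhood of the identity.
Then there are sequences $g_k\neq h_k$ tending to $\id$ with
$\lambda_j(g_k^*-h_k^*)=0$ for all $j$. The $\lambda_j$ are continuous with respect
to $\|\cdot\|$, so they all vanish on the non-zero vector field given by
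Lemma~\ref{lem:montel}(b). This is impossible. Thus $\ell$ is injective on some
open neighbourhood $N'$ of $\id$.

The matrix $(\lambda_j(g^*\circ X_l))_{j,l}$ depends continuously on $g\in N$ and is
the unit matrix for $g=\id$. Shrink $N'$ so that it is invertible on $N'$. Then
\begin{equation}\label{eq:inf}
 g\in N',\quad X\in\Vect(\cM),\quad\lambda_j(g^*\circ X)=0\ \text{ for all }j
 \quad\Longrightarrow\quad X=0.
\end{equation}

Now let $\varphi,\psi\in F_{N'}(\cS)$ with $\ell(\varphi)=\ell(\psi)$. By
\eqref{eq:natural} and the first paragraph, $\varphi_s=\psi_s$ for all $s\in S$.
In particular $\tilde\varphi=\tilde\psi$, so $\delta=\varphi^*-\psi^*$ is defined.
Fix $s\in S$, put $g=\varphi_s$, and let $u$ be a system of even and odd
coordinates on $\cS$ centred at $s$. Taylor expansion in $u$ gives
$$\delta f=\sum_\alpha u^\alpha D_\alpha f$$
with linear sheaf maps $D_\alpha:\cO_\cM\to\tilde g_*\cO_\cM$ of the same parity as
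$u^\alpha$. Suppose that some $D_\alpha$ is non-zero, and choose such a monomial
$u^\alpha$ of least degree. Comparing the coefficients of $u^\alpha$ in
$\delta(f_1f_2)=\delta f_1\cdot\varphi^*f_2+\psi^*f_1\cdot\delta f_2$, we find
$$D_\alpha(f_1f_2)=D_\alpha f_1\cdot g^*f_2
+(-1)^{|u^\alpha||f_1|}\,g^*f_1\cdot D_\alpha f_2$$
for homogeneous $f_1$, where $|\cdot|$ denotes parity. Hence
$X=(g^*)^{-1}\circ D_\alpha$ belongs to $\Vect(\cM)$. The number
$\lambda_j(g^*\circ X)=\lambda_j(D_\alpha)$ is the coefficient of $u^\alpha$ in
$\lambda_j(\varphi^*)-\lambda_j(\psi^*)=0$. So $X=0$ by \eqref{eq:inf}, a
contradiction. Therefore the germs of $\delta f$ vanish at all points over $s$.
Since $s$ and $f$ were arbitrary, $\varphi=\psi$.
\end{proof}

\begin{prop}\label{prop:chart}
There are an open neighbourhood $Q\subseteq G$ of the identity, an open
subsupermanifold $\mathcal B\subseteq\CC^{d_0|d_1}$ containing $0$, and a family
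$E\in F(\mathcal B)$ such that
$$\Hom(\cS,\mathcal B)\to F_Q(\cS),\qquad\sigma\mapsto E_\sigma,$$
is a bijection for every $\cS$. The map $B\to Q$, $b\mapsto E_b$, is a
homeomorphism, and
\begin{equation}\label{eq:first}
 E^*f\equiv f+\sum_{j}t_jX_jf\mod(t_1,\ldots,t_r)^2.
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:flow} to each $X_j$, with parameter $t_j$, and let $E$ be the
product of the resulting $r$ families. It is defined near $0\in\CC^{d_0|d_1}$ and
satisfies \eqref{eq:first}. Since $\lambda_j(X_l)=\delta_{jl}$, the morphism
$\ell(E)$ fixes $0$, and its differential there is the identity. Let $\rho$ be its
local inverse, and replace $E$ by $E_\rho$. This preserves \eqref{eq:first}.
By \eqref{eq:natural} and Lemma~\ref{lem:top}, over a small neighbourhood
$\mathcal B$ of $0$ we now have
$$\ell(E)=\id_{\mathcal B}\qquad\text{and}\qquad E\in F_{N'}(\mathcal B).$$

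Put $Q=\{g\in N'\mid\ell(g)\in B\}$. For $\sigma:\cS\to\mathcal B$ we have
$\ell(E_\sigma)=\sigma$, and hence $E_\sigma\in F_Q(\cS)$. Conversely, if
$\varphi\in F_Q(\cS)$, then $\sigma=\ell(\varphi)$ maps into $\mathcal B$ and
$\ell(E_\sigma)=\ell(\varphi)$. Proposition~\ref{prop:inj} gives
$E_\sigma=\varphi$. Thus $\sigma\mapsto E_\sigma$ and $\ell$ are mutually inverse.
When $\cS$ is a point, both are continuous.
\end{proof}

\section{The automorphism supergroup}

It remains to move the chart around $G$ and to read off the theorem. No further
analysis is involved.

\begin{defi}
An open set $P\subseteq G$ is \emph{represented} by a pair $(\mathcal P,\Psi)$ if
$\mathcal P$ is a supermanifold with underlying topological space $P$, the family
$\Psi\in F(\mathcal P)$ satisfies $\Psi_g=g$ for all $g\in P$, and
$\sigma\mapsto\Psi_\sigma$ is a bijection $\Hom(\cS,\mathcal P)\to F_P(\cS)$ for
every $\cS$.
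\end{defi}

\begin{prop}\label{prop:rep}
The whole space $G$ is represented by a pair $(\Aut(\cM),\Psi)$.
\end{prop}

\begin{proof}
After identifying $B$ with $Q$, Proposition~\ref{prop:chart} says that
$(\mathcal B,E)$ represents $Q$. For $g\in G$ the set $gQ$ is open, and
multiplication by the constant family $g$ is a bijection
$F_Q(\cS)\to F_{gQ}(\cS)$. So $(\mathcal B,gE)$ represents $gQ$, where $B$ is now
identified with $gQ$ by the homeomorphism $b\mapsto gE_b$.

A pair representing $P$ restricts to a pair representing any open subset of $P$,
because $(\Psi_\sigma)_s=\tilde\sigma(s)$. Two pairs representing the same set are
related by a unique isomorphism compatible with their families, and its underlying
map is the identity. We thus get isomorphisms on the overlaps $gQ\cap hQ$, and by
uniqueness they satisfy the cocycle condition. The structure sheaves and the
families therefore glue to a supermanifold $\Aut(\cM)$ on the Hausdorff,
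second-countable space $G$, and to a family $\Psi$ over it.

Given $\varphi\in F(\cS)$, the sets $\{s\mid\varphi_s\in gQ\}$ form an open cover of
$S$ by Lemma~\ref{lem:top}. Over any open subset of one of them there is exactly
one morphism $\sigma$ to $\Aut(\cM)$ with $\Psi_\sigma=\varphi$. These morphisms
agree on overlaps, and so define a unique such $\sigma$ on $\cS$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\cM$ be a compact complex supermanifold.
\begin{enumerate}[(1)]
\item $\Aut(\cM)$ is a complex Lie supergroup, and $\Psi$ is a holomorphic action
on $\cM$. The underlying complex Lie group is $\Aut_{\bar0}(\cM)$ with the
compact-open topology, and its natural action on $\cM$ is holomorphic.
\item The infinitesimal action is an isomorphism from the Lie superalgebra
$\mathfrak g$ of right-invariant vector fields on $\Aut(\cM)$ onto $\Vect(\cM)$.
It identifies the Lie algebra of $\Aut_{\bar0}(\cM)$ with $\Vect_{\bar0}(\cM)$.
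\item For every holomorphic action $\Phi:\mathcal H\times\cM\to\cM$ of a complex
Lie supergroup $\mathcal H$, there is exactly one morphism of Lie supergroups
$\sigma:\mathcal H\to\Aut(\cM)$ with $\Phi=\Psi\circ(\sigma\times\id_\cM)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition~\ref{prop:rep}, the set $\Hom(\cS,\Aut(\cM))\cong F(\cS)$ is a
group, naturally in $\cS$. By Yoneda's lemma, $\Aut(\cM)$ is a Lie supergroup.
Its multiplication $\mu$, inversion $\iota$ and unit $e$ are determined by
$$\Psi_\mu=\Psi_{\pr_1}\Psi_{\pr_2},\qquad\Psi_\iota=\Psi^{-1},\qquad\Psi_e=\id.$$
The first equation means
\begin{equation}\label{eq:action}
 \Psi\circ(\mu\times\id_\cM)=\Psi\circ(\id_{\Aut(\cM)}\times\Psi),
\end{equation}
so $\Psi$ is an action. Since $\Psi_g=g$, the underlying group law is composition,
and the restriction of $\Psi$ to $G\times\cM$ is the natural action.

(2) The infinitesimal action is $d\Psi(Y)=(Y(e)\otimes\id)\circ\Psi^*$ for
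$Y\in\mathfrak g$. Evaluation at $e$ identifies $\mathfrak g$ with the tangent
space at $e$. By \eqref{eq:first}, $d\Psi$ sends the basis
$\partial/\partial t_j|_0$ of this space to the basis $X_j$. So $d\Psi$ is an even
linear bijection. Right invariance gives $Y=(Y(e)\otimes\id)\circ\mu^*$.
Differentiating \eqref{eq:action} along $Y(e)$ in the first factor therefore yields
$$(Y\otimes\id)\circ\Psi^*=\Psi^*\circ d\Psi(Y).$$
Consequently $([Y,Y']\otimes\id)\circ\Psi^*=\Psi^*\circ[d\Psi(Y),d\Psi(Y')]$, and
evaluation at $e$ shows that $d\Psi$ preserves brackets. The last claim follows by
taking even parts.

(3) The action $\Phi$ is a family over $\mathcal H$, its inverse being given by the
inversion of $\mathcal H$. So $\Phi=\Psi_\sigma$ for exactly one morphism of
supermanifolds $\sigma$. If $\mu_{\mathcal H}$ is the multiplication of
$\mathcal H$, the action property of $\Phi$ gives
$$\Psi_{\sigma\circ\mu_{\mathcal H}}=\Phi_{\mu_{\mathcal H}}
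=\Phi_{\pr_1}\Phi_{\pr_2}=\Psi_{\mu\circ(\sigma\times\sigma)}.$$
Hence $\sigma\circ\mu_{\mathcal H}=\mu\circ(\sigma\times\sigma)$ by
Proposition~\ref{prop:rep}, and $\sigma$ is a morphism of Lie supergroups.
\end{proof}

\begin{rmk}
Property (3) determines $\Aut(\cM)$ and $\Psi$ up to a unique isomorphism.
Moreover, conjugation $c_g$ by $g\in G$ satisfies $\Psi_{c_g}=g\Psi g^{-1}$.
Differentiating at $e$ shows that the adjoint action of $g$ on $\Vect(\cM)$ is
$X\mapsto(g^{-1})^*\circ X\circ g^*$. We thus recover the Harish-Chandra pair by
which $\Aut(\cM)$ is defined in \cite{BK}.
\end{rmk}

\begin{ex}
Let $\cM$ be the supermanifold over $\mathbb P_1\CC$ with charts $(z,\xi)$ and
$(1/z,\xi/z)$. Its vector fields are (cf.\ \cite[\S9]{BK})
$$\bigl(a_0+a_1z+a_2z^2+(b_0+b_1z)\xi\bigr)\frac{\partial}{\partial z}
+\bigl(c_0+c_1z+(a_3+a_2z)\xi\bigr)\frac{\partial}{\partial\xi}.$$
Write a family near the identity as $\varphi^*z=f_0(z)+f_1(z)\xi$ and
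$\varphi^*\xi=h_0(z)+h_1(z)\xi$. By Section~\S5, the even quantities
$f_0(0),f_0(1),f_0(-1),h_1(0)$ and the odd quantities
$f_1(0),f_1(1),h_0(0),h_0(1)$ are coordinates near the identity of the
$(4|4)$-dimensional supergroup $\Aut(\cM)$.
\end{ex}

\end{document}
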